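# Closed-loop control of a flashing ratchet with optimal current to order 1/N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much current feedback can add to a flashing ratchet with a large number $N$ of particles, and give a switching protocol that collects it. If the best open-loop modulation is a nondegenerate periodic flashing with current $v$, the largest current of any protocol is $v+\Gamma/N+o(1/N)$, with an explicit $\Gamma>0$. A protocol that keeps solving the open-loop problem from the measured positions attains this value and exceeds $v$ for every $N$. We prove the hypothesis for the usual two-harmonic ratchet potentials at small amplitude. For these, periodic flashing is thus the best of all open-loop modulations.

## Introduction

A flashing ratchet transports Brownian particles by turning an asymmetric potential on and off [1]. In open-loop operation the schedule is fixed in advance. Tarlie and Astumian optimized it through the thermodynamic action and obtained square waves [2].

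Cao, Dinis and Parrondo let the switch depend on the particle positions [3]. Their rule maximizes the instantaneous velocity. It is optimal for one particle but stalls in large ensembles. Dinis, Parrondo and Cao removed the stalling with thresholds on the net force [4]. In their simulations the threshold protocol does at least as well as the best periodic flashing and approaches it as $N\to\infty$. They left the optimal protocol open and suggested that theirs is not far from it.

Later work tuned the thresholds [5] and realized feedback ratchets experimentally [6]. Roca, Villaluenga and Dinis formulated Bellman's recursion and solved it numerically for two particles [7]. Kim and Jeong trained neural policies that beat the threshold protocol in simulations with up to $2^{13}$ particles [8]. These works do not determine the largest possible gain over periodic flashing in a large ensemble. They also do not prove that simple periodic flashing is the right limit.

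In this paper we prove that the optimal current is
$$v_N=v+\Gamma/N+o(1/N),$$
compute $\Gamma$, and give a protocol that attains it. Theorem 1 does this under a nondegeneracy condition on the open-loop problem. Theorem 2 proves that condition for weak two-harmonic potentials, including the shapes used in [4,7,8].

Replanning from the measured state is the open-loop feedback scheme of control theory, which is known never to do worse than open-loop control [9]. Ground states and the relative value function come from Aubry–Mather and weak KAM theory [10]. Convergence to a mean-field optimum is known for centrally controlled Markov chains [11]. Rates of order $1/N$ are known in problems where each particle has its own control [12]. Here all particles share one switch, and the optimum is a cycle with a free phase.

## The model

We use units in which the friction and $kT$ equal 1 and the spatial period is $2\pi$. The particles obey
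$$dx_i=\alpha(t)F(x_i)\,dt+\sqrt2\,dW_i,\qquad i=1,\dots,N,\tag{1}$$
where $F=-V'$ and $V$ is smooth and periodic. Let $\mu_t=N^{-1}\sum_i\delta_{x_i(t)}$ on the circle, and write $\langle g,\mu\rangle=\int g\,d\mu$.

A protocol is any non-anticipating process $\alpha$ with values in $[0,1]$. Its current is
$$\limsup_{t\to\infty}\frac1t\,\mathbb E\int_0^t\alpha\langle F,\mu_u\rangle\,du .$$
Let $v_N$ be the supremum over all protocols, and $v$ the supremum over deterministic ones. The protocol we construct uses only the values 0 and 1.

Under a deterministic control, the distribution of a particle solves
$$\partial_t\rho=L_\alpha^*\rho,\qquad L_\alpha=\partial_x^2+\alpha F\partial_x .\tag{2}$$
Distances between measures are taken in the Sobolev norm $H^{-3}$, written $\|\cdot\|$. In this norm $\delta_x$ is Lipschitz in $x$ and $\rho_t$ is Lipschitz in $t$. Limits of controls are weak-$*$ limits. The controls form a compact set, and solutions of (2) depend continuously on them. We use two standard facts.

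- *Loss of memory.* Differences of solutions of (2) decay exponentially, uniformly in $\alpha$. So do the $x$-derivatives of smooth solutions of the backward equation. This follows from Doeblin's condition and parabolic regularity.
- *Fluctuations.* For any protocol, start (2) from $\mu_t$ and drive it with the realized control. Let $\omega$ be the maximum of $\|\mu-\rho\|$ over the next interval of length $h\le1$. Conditionally on the past,
$$\mathbb E\,\omega^k\le C_kN^{-k/2}.\tag{3}$$
Indeed, $\mu-\rho$ solves (2) with an added martingale whose quadratic variation grows at rate $O(1/N)$. The $H^{-3}$ energy estimate and the Burkholder inequality give (3).

By loss of memory, a control on the whole time axis determines a unique $\rho_t$. The mean future displacement $\varphi_t(x)$ of a particle at $x$ is smooth, and well defined up to an additive constant.

## Control strategies

The two reference strategies are the following.

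- *Periodic switching:* the potential is on for a time $\tau_{\rm on}$ and off for a time $\tau_{\rm off}$, repeatedly.
- *Threshold control* [4]: the potential is switched when the net force $\langle F,\mu_t\rangle$, while relaxing, reaches a prescribed level.

To improve on them we first study the open-loop problem from an arbitrary initial distribution.

Let $S_t(\mu)$ be the largest mean displacement that a deterministic control achieves in time $t$ from $\mu$. It is convex in $\mu$ and Lipschitz uniformly in $t$. Hence $|S_{t+u}-S_t-S_u|\le C$, which gives $|S_t-vt|\le C$. Define
$$U(\mu)=\limsup_{t\to\infty}\,[S_t(\mu)-vt].$$
This function is bounded, convex and Lipschitz. By compactness it inherits the dynamic programming principle. That is, the *loss*
$$\ell=U(\rho_{t_1})-U(\rho_{t_2})-\int_{t_1}^{t_2}\big(\alpha\langle F,\rho_t\rangle-v\big)\,dt\tag{4}$$
is nonnegative, and from every $\mu$ some control on $[0,\infty)$ has zero loss. We call such a control a *plan* for $\mu$. Applying it to another initial state gives
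$$U(\mu')\ge U(\mu)+\langle\varphi_0,\mu'-\mu\rangle.\tag{5}$$

Replace a bounded piece of a control by another piece, possibly of different length. This changes the total displacement by a finite amount $\Delta x$ and the elapsed time by $\Delta t$. A control on the whole axis is a *ground state* if $\Delta x\le v\,\Delta t$ for all such replacements. Plans have the same property on $[0,\infty)$. A zero-loss trajectory on the whole axis is a ground state, and limits of shifted plans provide such trajectories.

Inserting a short off or on interval at time $t$ adds displacement at the respective rates
$$H_0=\langle\varphi_t'',\rho_t\rangle,\qquad H_1=H_0+\sigma,\qquad \sigma=\langle F(1+\varphi_t'),\rho_t\rangle .$$
For a ground state or a plan, insertion gives $H_0,H_1\le v$. Deletion of a short interval gives $H_0+\alpha\sigma\ge v$ almost everywhere. Therefore
$$\max(H_0,H_1)=v,\qquad \alpha=1\text{ where }\sigma>0,\qquad\alpha=0\text{ where }\sigma<0 .\tag{6}$$
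The derivative $\dot\sigma=\langle[\partial_x^2,F\partial_x](x+\varphi_t),\rho_t\rangle$ does not contain $\alpha(t)$. Thus $\sigma$ and $\dot\sigma$ converge locally uniformly when controls converge.

For an on-off control with successive durations $\tau_j$, let $G_j$ be the derivative of $\Delta x-v\Delta t$ with respect to $\tau_j$. The Hessian $\mathcal H_{jk}=\partial G_j/\partial\tau_k$ is symmetric. By loss of memory it is $O(e^{-c|j-k|})$, and it is continuous in the initial state and the durations with the same decay.

**Definition.** The potential is *regular* if:

1. its ground states are the time translates of one periodic switching, of period $T=\tau_{\rm on}+\tau_{\rm off}$;
2. along this protocol, $\sigma$ has only simple zeros;
3. along this protocol, $\mathcal H\le-c<0$ on $\ell^2(\mathbb Z)$.

Regularity forces $v>0$, since otherwise $\alpha\equiv0$ would be a ground state.

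Let $\rho^*_\theta$ be the distribution at time $\theta$ of the optimal cycle. Number the phases from the current one, so that $\tau_0$ is its remaining duration. Set
$$K=\big(-(\mathcal H_{jk})_{j,k\ge0}\big)^{-1},\qquad g_j=\frac{\partial\varphi_\theta}{\partial\tau_j}.$$
The functions $g_j$ are defined modulo constants and decay exponentially in $j$. The coefficient in our result is
$$\Gamma=\frac1T\int_0^T\gamma(\theta)\,d\theta,\qquad\gamma(\theta)=\sum_{j,k\ge0}K_{jk}\,\langle g_j'g_k',\rho_\theta^*\rangle .\tag{7}$$
It is strictly positive. In an off phase, $g_0=\varphi_\theta''$ has zero spatial average, while $\langle g_0,\rho_\theta^*\rangle=v>0$ by (6). So $g_0$ is not constant, and $K$ is positive definite.

For small $h$, call $\theta$ *interior* if it is at least $\sqrt h$ away from the switching times.

**Lemma 1.** *Let $V$ be regular. For $\mu$ near the cycle, the plan is unique and is an on-off control. The function $U$ is differentiable there, and its gradient $\varphi^\mu$ is Lipschitz in $\mu$ with values in any $C^k$ modulo constants.*

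*If $\theta$ is interior and $\mu,\mu'$ are within $O(h)$ of $\rho_\theta^*$, put $d_k=\langle g_k,\mu'-\mu\rangle$. Then, uniformly as $h\to0$,*
$$\tau(\mu')-\tau(\mu)=Kd+o(\|\mu'-\mu\|),\qquad \varphi^{\mu'}-\varphi^\mu=\sum_{j,k}g_jK_{jk}d_k+o(\|\mu'-\mu\|).\tag{8}$$

*Proof.* Let $\mu\to\rho_\theta^*$, and view a plan for $\mu$ through a time window of fixed length. If the window recedes to infinity, every limit is a ground state. If it stays bounded, every limit is a plan for $\rho_\theta^*$, which becomes a ground state when joined to the past of the cycle. By condition 1, the plan is therefore close to the optimal protocol in every window.

By (6) and condition 2, it is an on-off control with durations uniformly close to the optimal ones. When $\theta$ is a switching time, we count the phase ending there as phase 0 and allow $\tau_0=0$.

Optimality gives $G_j=0$ for $j\ge1$, and $G_0\le0$ with equality if $\tau_0>0$. For two such plans, with $\delta=\tau(\mu')-\tau(\mu)$, it follows that
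$$\delta_j\,(\bar{\mathcal H}\delta+\bar d)_j\ge0\qquad\text{for all }j.$$
Here $\bar{\mathcal H}$ is the Hessian averaged along the segment between the plans, and $\bar d_j=\langle g_j,\mu'-\mu\rangle$ with $g_j$ evaluated on the second plan.

Multiply by $e^{-2\nu j}$ and sum. For small $\nu>0$, condition 3 and exponential decay show that the matrix $e^{-\nu j}\bar{\mathcal H}_{jk}e^{\nu k}$ has quadratic form at most $-c/2$. Hence $\|(e^{-\nu j}\delta_j)\|_{\ell^2}\le C\|\mu'-\mu\|$, and we may let $\nu\to0$. This proves uniqueness and the Lipschitz bound. Inequality (5), used in both directions, identifies $\varphi^\mu=\varphi_0$ as the gradient.

For interior $\theta$, we have $|\sigma|\ge c\sqrt h$ on the cycle, and the perturbations are $O(h)$. Both plans therefore start with the current phase, which lasts longer than $h$. Thus $\bar{\mathcal H}\delta=-\bar d$, and (8) follows by continuity. ∎

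We can now state the new strategy.

- *Predictive control:* at each time $nh$, measure $\mu_{nh}$, choose a plan for it, and follow that plan until the next measurement.

Away from the cycle a plan may take intermediate values. It is then imitated by rapid on-off switching, with an accuracy specified below. Near the cycle, (8) gives the remaining time until the next switch, to first order, as
$$\tau_0(\rho^*_\theta)+\langle w_\theta,\mu-\rho_\theta^*\rangle,\qquad w_\theta=\sum_kK_{0k}\,g_k .\tag{9}$$
So the strategy acts as a threshold rule on the average of $w_\theta$ over the particles, in place of the net force.

## Large ensembles

**Theorem 1.** *Let $V$ be regular. Then*
$$v_N=v+\frac{\Gamma}{N}+o\!\left(\frac1N\right),\tag{10}$$
*with $\Gamma>0$ given by (7). The current of predictive control is strictly larger than $v$ for every $N$ and every $h\in(0,1]$. If $h=h_N$ tends to zero slowly enough, that current is also $v+\Gamma/N+o(1/N)$.*

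*Proof.* Divide time into steps of length $h$, and restart (2) from $\mu_{nh}$ at each step. Let $\ell_n$ be its loss (4) under the realized control, and $\omega_n$ the fluctuation in (3). Put
$$Z_n=\int_{nh}^{(n+1)h}\big(\alpha\langle F,\mu_t\rangle-v\big)dt+U(\mu_{(n+1)h})-U(\mu_{nh}).$$
Since $U$ is bounded, the current is $v$ plus $1/h$ times the long-run average of $\mathbb EZ_n$. Since $U$ is Lipschitz,
$$Z_n\le-\ell_n+C\omega_n.\tag{11}$$
We write $\mathbb E_n$ for expectation given the past at time $nh$.

*A gain for every $N$.* Under predictive control, the control during a step is fixed at its start. Thus $\mathbb E_n\mu_t=\rho_t$, and
$$\mathbb E_nZ_n=\mathbb E_nU(\mu_{(n+1)h})-U(\rho_{(n+1)h})-\ell_n .$$
The difference of the first two terms is nonnegative by Jensen's inequality.

Suppose it vanished. The positions have a positive density, so $U$ would agree with a supporting affine function at every empirical measure, including every $\delta_x$. By convexity $U$ would be affine, contradicting (8) and $\Gamma>0$.

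By compactness, the difference is at least some $\Delta(N,h)>0$ for all configurations and controls. We imitate plans accurately enough that $\ell_n\le\min(\Delta/2,N^{-2})$. Then $\mathbb E_nZ_n\ge\Delta/2$, so the current exceeds $v$.

*Steps near the cycle.* From now on let $h=T/M$ with $M$ a large integer. Call step $n$ *near* if $\mu_{nh}$ is within $h$ of the cycle.

By Lemma 1, $U(N^{-1}\sum_i\delta_{x_i})$ has bounded weak second derivatives in the positions near the cycle. Applying the generator of (1) gives, almost everywhere,
$$\langle L_\alpha\varphi^\mu,\mu\rangle+\frac{Q}{N},\qquad Q=\sum_i\partial_{x_i}\big[(\varphi^{\mu})'(y)\big]_{y=x_i}.$$
Moving one particle changes $\mu$ at rate $O(1/N)$, so $|Q|\le C$. Since $\partial_{x_i}d_k=g_k'(x_i)/N$, equation (8) gives
$$Q=\gamma(\theta)+o(1)\quad(h\to0)\tag{12}$$
within $O(h)$ of an interior point $\rho^*_\theta$.

Let $\sigma(\mu)=\langle F(1+(\varphi^\mu)'),\mu\rangle$ and $\sigma_+=\max(\sigma,0)$. In a near step with $\omega_n\le h$, define
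$$L_n=\int\big[\sigma_+(\mu_t)-\alpha\sigma(\mu_t)\big]dt\ge0,\qquad Q_n=\int Q\,dt .$$
In a near step with $\omega_n>h$, set both to zero. That event has probability $O(N^{-2})$ by (3). In all other steps, set $L_n=\ell_n$ and $Q_n=0$.

Itô's formula holds for functions with bounded weak second derivatives under nondegenerate noise [13]. Apply it until $\|\mu-\rho\|$ exceeds $h$, and use (6). Together with (11), this gives
$$\begin{aligned}\mathbb E_nZ_n&=\mathbb E_n(Q_n/N-L_n)+O(N^{-2})&&\text{in near steps},\\ \mathbb E_nZ_n&\le-\mathbb E_nL_n+CN^{-1/2}&&\text{in other steps}.\end{aligned}\tag{13}$$
In a near step, the chain rule gives $\ell_n=\int[\sigma_+(\rho_t)-\alpha\sigma(\rho_t)]dt$. Hence $\ell_n\le L_n+C\omega_n$ in every step with $\omega_n\le h$.

*Small losses keep the system on the cycle.* Call the window of steps $n,\dots,n+M-1$ *good* if, for some $\theta$,
$$\|\mu_{(n+j)h}-\rho^*_{\theta+jh}\|\le h,\qquad\omega_{n+j}\le h\qquad(0\le j<M).$$
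There are $J$ and $c>0$, depending only on $h$ and $V$, such that the window is good whenever $\ell_m,\omega_m\le c$ for all $|m-n|\le J$. Otherwise, letting $J\to\infty$ and $c\to0$ would produce a zero-loss trajectory on the whole axis other than the cycle.

By Markov's inequality and (3),
$$\mathbb P(\text{window }n\text{ is not good})\le C_h\Big(N^{-2}+\sum_{|m-n|\le J}\mathbb EL_m\Big).\tag{14}$$
The same bound holds with $\ell_m$ in place of $L_m$.

In a good window, the steps with non-interior $\theta+jh$ have total length $O(\sqrt h)$. By (12), the sum of $Q_m$ over the window is therefore $T\Gamma+o(1)$ as $h\to0$.

*Upper bound.* Average (13) over a long run, using overlapping windows. Let $\bar L$ be the average of $\mathbb EL_n$. A step that is not near starts a window that is not good. So (14) bounds the average of $\mathbb EZ_n$ by
$$\frac{h(\Gamma+\eta_h)}N-\big(1-C_hN^{-1/2}\big)\bar L+C_hN^{-2},$$
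up to end effects, where $\eta_h\to0$ as $h\to0$. The constants do not depend on the protocol. For large $N$ the middle term is nonpositive. Letting $N\to\infty$ and then $h\to0$ gives $\limsup N(v_N-v)\le\Gamma$.

*Attainment.* Under predictive control $\ell_n\le N^{-2}$, so a window is good with probability $1-O(N^{-2})$.

Suppose a step starts within $h$ of an interior point and has $\omega_n\le h$. The plan is constant during that step and agrees with the sign of $\sigma(\mu_t)$. Hence $L_n=0$.

Use the first line of (13) in steps that start within $h$ of an interior point, and $\mathbb E_nZ_n\ge0$ in all others. The current is then at least $v+(\Gamma-\eta_h)/N-C_hN^{-2}$. Choosing $h_N\to0$ so slowly that $C_{h_N}/N\to0$ finishes the proof. ∎

## Weak potentials

We now prove regularity for
$$V(x)=\varepsilon\,[\sin x+\kappa\sin(2x+\zeta)],\qquad\kappa\cos\zeta>0.\tag{15}$$
The potential of [4] has $\kappa=1/2$, $\zeta=0$ and $\varepsilon=2V_0/(3\sqrt3\,kT)$.

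**Theorem 2.** *For fixed $\kappa$ and $\zeta$, the potential (15) is regular for all sufficiently small $\varepsilon>0$. Put $\chi=\tfrac12\varepsilon^3\kappa\cos\zeta$. As $\varepsilon\to0$, the quantities $v/\chi$, $\tau_{\rm on}$ and $\tau_{\rm off}$ converge to limits in $[0.095,0.1]$, $[2.75,3.3]$ and $[1.76,2.36]$, respectively.*

The proof classifies the ground states at leading order and then perturbs. All decimals below are bounds on elementary expressions.

### The cubic problem

Iterating (2) around the uniform density expands $\alpha\langle F,\rho_t\rangle$ in powers of $\varepsilon$. The $n$th term integrates $\alpha(t_1)\cdots\alpha(t_n)$ over $t_1<\dots<t_n=t$. Its kernel is a sum of at most $4^n$ products of Fourier coefficients of $F$ and factors $im\,e^{-m^2(t_{j+1}-t_j)}$, with $1\le|m|\le2n$.

The first term vanishes because $F$ has zero mean. The second vanishes by the symmetry $m\to-m$. The third comes from the wave numbers $\pm(1,1,-2)$ and equals $\chi$ times
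$$\int_0^\infty\!\!\int_0^\infty\alpha(t)\,\alpha(t-u)\,\alpha(t-u-w)\big[2e^{-u-4w}+2e^{-4u-w}-e^{-u-w}\big]\,du\,dw.\tag{16}$$

We have $\int_0^\infty|m|e^{-m^2u+u/2}du\le2$, and differentiation in time or in a duration costs a factor polynomial in $n$. So the series and these derivatives converge geometrically for small $\varepsilon$. After division by $\chi$, the quantities $v$, $\Delta x$, $\sigma$, $\dot\sigma$ and $\mathcal H$ differ by $O(\varepsilon)$ from those of (16). The error in $\mathcal H$ decays exponentially off the diagonal.

We call (16) the *cubic problem* and denote its optimal current by $v_3$. Summarize the past of the control by the bounded solutions of
$$\dot a=\alpha-a,\quad\dot b=4(\alpha-b),\quad\dot r=4(\alpha a-r),\quad\dot p=\alpha(a-b/2)-p .$$
Then (16) equals $\alpha(r/2-p)$. It is convenient to set
$$\bar a=1-a,\quad\bar b=1-b,\quad z=1+3r-4a,\quad q=\tfrac13+\tfrac b6-p .$$
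During an off phase, $a,p$ decay as $e^{-u}$ and $b,r$ as $e^{-4u}$. During an on phase, $\bar a$ decays as $e^{-u}$, $\bar b,z$ decay as $e^{-4u}$, and $q$ becomes $(q+\bar au)e^{-u}$.

In the rest of this section, a prime denotes the same variable built from the time-reversed future. Define
$$X=pa'+ap',\qquad Y=\tfrac12(rb'+br'),$$
$$D_1=q\bar a'+\bar aq',\qquad D_2=\bar a\bar a',\qquad D_4=\tfrac12(z\bar b'+\bar bz').$$
The triples of times in (16) that straddle the present contribute $-X+Y/4$, so $H_0=X-Y$. Varying $\alpha$ at the present time gives
$$\sigma=\tfrac12(r+r'+ab'+a'b)-p-p'-aa',$$
$$\dot\sigma=p-p'+2(r'-r)+\tfrac32(ab'-a'b).\tag{17}$$
Expanding shows that $H_0+\sigma=D_1-D_2+D_4/3$. After inserting an off interval of length $s$, or an on interval of length $t$, the marginal rates are therefore
$$H_0(s)=Xe^{-s}-Ye^{-4s},\qquad H_1(t)=[D_1+D_2(t-1)]e^{-t}+\tfrac13D_4e^{-4t}.\tag{18}$$

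Every control satisfies
$$a^4\le r\le b\le1,\qquad-0.1a\le p\le0.6a,$$
$$-2\bar b\le z\le\bar b,\qquad z\le\bar a^4,\qquad z+\bar b\le4\bar a^4.\tag{19}$$
The first chain follows from $a\le1$ and $(d/dt+4)(r-a^4)=4\alpha a(1-a^2)$. The bound on $p$ follows from
$$a-b/2=\int_0^\infty\alpha(t-u)(e^{-u}-2e^{-4u})\,du\in[-0.1,0.6].$$
For the rest, the operator $\frac14\frac d{dt}+1$ maps $z$, $\bar b$ and $\bar a^4$ to $1-\alpha$ times $3\bar a-2$, $1$ and $\bar a^3$, respectively. On $[0,1]$ we have $3\bar a-2\le\bar a^3$ and $3\bar a-1\le4\bar a^3$.

### Switching times

Charge a price $\lambda\in[0.095,0.1]$ per unit time. Call an instant *critical* if $H_0=H_1=\lambda$ there and no inserted on or off interval of length $u$ adds more than $\lambda u$ to the displacement.

**Lemma 2.** *At a critical instant, up to exchanging past and future,*
$$a'\ge0.78,\quad r'\ge0.37,\quad r+b\le0.181,\quad\bar a\ge0.45,\quad\bar a\bar a'\le0.105.\tag{20}$$
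*The first three inequalities imply $\dot\sigma>0$ at any zero of $\sigma$.*

In the situation (20) we call the future side *high* and the past side *low*.

*Proof.* Short off insertions require $dH_0/ds\le0$ at $s=0$. With $X-Y=\lambda$, this gives $Y\le\lambda/3\le1/30$.

For an on insertion of length $u$, integrate (18) and eliminate $D_1$ using $H_1(0)=\lambda$:
$$D_2[1-(1+u)e^{-u}]\le\lambda(u-1+e^{-u})+\tfrac1{12}D_4(3-4e^{-u}+e^{-4u}).\tag{21}$$
Let $m=\min(\bar a,\bar a')$. By (19), $D_4\le\bar b(\bar b'+z')/2\le2\bar a'^4$, and by symmetry $D_4\le2m^4$.

Taking $u=2$ in (21) gives $m^2\le0.192+0.69m^4$, so $m^2\le0.23$. Taking $u\to0$ gives
$$m^2\le\bar a\bar a'\le0.1+D_4\le0.1+2m^4,\tag{22}$$
and hence $m\le0.372$.

Suppose $m\ge0.22$. Then (22) gives $\bar a,\bar a'\le0.476$. Label the sides so that $r\le r'$. Since $rr'\le Y$, we have $r\le0.183$. Therefore $\bar a\ge0.345$ and $z\le-0.547$. Now (22) and $z'\le\bar a'^4$ give
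$$0.547\,\bar b'\le0.2-0.69\,\bar a'+\bar a'^4\le0.051,$$
so $\bar b'\le0.094$. Thus $r'\ge(4a'-1-2\bar b')/3\ge0.3$, and
$$Y\ge\tfrac12a^4(b'+r')\ge\tfrac12(0.524)^4(0.906+0.3)>\tfrac1{30},$$
a contradiction.

Hence $m<0.22$. Relabel so that $m=\bar a'$. Then $r'\ge a'^4\ge0.37$ and $r+b\le2Y/r'\le0.181$. Also $a^4\le r\le0.0905$, so $\bar a\ge0.45$. The last bound in (20) follows from (22).

Finally, eliminate $p'$ from (17) using $\sigma=0$:
$$\dot\sigma=(2p+aa')+ab'+\tfrac32r'-\tfrac52r-2a'b\ \ge\ \tfrac32r'-\tfrac94(r+b)>0.14 .\qquad∎$$

**Lemma 3.** *Consider an on-off control in which no single duration can be profitably changed, at price $\lambda$, to another nonnegative value. Its off durations $s$ and on durations $t$ satisfy*
$$0.095\le e^{-s}\le0.172,\qquad2.75\le t\le3.3.\tag{23}$$
*For a finite sequence of phases, a bounded number at either end are excepted.*

*Proof.* All switching times except the first and last are critical. Suppose the future were high at the start of an off phase. The first three bounds in (20) would persist throughout that phase, so $\dot\sigma>0$ at every zero of $\sigma$ in it. This is impossible, because $\sigma$ vanishes at both ends. So the past is high at the start, and by time reversal the future is high at the end.

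For a given phase, evaluate unprimed variables at its start and primed ones at its end. These sides are high for an off phase and low for an on phase. The durations satisfy $H_0(s)=\lambda$ and $H_1(t)=\lambda$.

*First bounds.* At the end of an on phase, (20) gives
$$\bar a\bar a'e^{-t}\le0.105,\tag{24}$$
so $e^{-t}\le0.519$. On high sides we therefore have $\bar b\le0.073$ and $r\ge(4a-1-2\bar b)/3\ge0.657$. Hence $Y\ge0.6$ for every off phase.

Deleting an off phase is not profitable. By (18), this means
$$\frac{e^s-1-s}{1-4e^{-3s}+3e^{-4s}}\ge\frac{Y}{4\lambda}\ge1.5 .$$
The left side increases with $s$, since the ratio of the derivatives is $e^{4s}/12$. It is below $1.47$ at $s=1.3$. Thus $e^{-s}\le0.273$, and (24) now gives $t\ge1.6$.

*Improving the bounds.* On low sides $q>0$ by (19), so $p\le1/2$ on high sides. If $e^{-s}\le E\le0.273$ for all off phases, low sides therefore satisfy $\bar a\ge1-E$, $q\ge\frac13-\frac E2$ and $z\ge-0.1$. The equation $H_1(t)=\lambda$ gives
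$$e^{-t}(1-E)\big[(1-E)(t-1)+\tfrac23-E\big]\le0.1001.\tag{25}$$
The left side decreases for $t\ge1.6$. With $E=0.273$ this yields $t\ge2.2$.

On low sides $q\le0.362$ by (19), so high sides have $a\ge0.889$ and $p\ge0.216$. Also $X\le1$, so $H_0(s)=\lambda$ gives $e^{-s}\ge0.095$. It follows that
$$\bar a\le0.916,\qquad q\le0.314\qquad\text{on low sides.}\tag{26}$$
If all on durations are at least $t_0\ge2.2$, the equation $H_0(s)=\lambda$ now gives
$$2\,(1-0.916e^{-t_0})\big[0.4999-(0.314+0.916t_0)e^{-t_0}\big]e^{-s}\le0.1+E^4 .\tag{27}$$
Apply (25) within each column below, and (27) to pass to the next column.

| Round | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $e^{-s}\le$ | 0.273 | 0.243 | 0.208 | 0.183 | 0.172 |
| $t\ge$ | 2.2 | 2.4 | 2.6 | 2.72 | 2.75 |

Finally, (26) gives $H_1(t)<0.095$ for $t\ge3.3$. Each step involves only neighbouring phases, which accounts for the exceptions at the ends. ∎

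For every sequence in the box (23), the same estimates give
$$\begin{aligned}&0.828\le\bar a\le0.916,\quad0.247\le q\le0.314&&\text{on low sides},\\&a\ge0.941,\quad0.318\le p\le0.5&&\text{on high sides}.\end{aligned}\tag{28}$$

### The optimal current

**Lemma 4.** $0.095<v_3\le0.1$.

*Proof.* Attribute each triple of times in (16) to its middle time. An on phase then contributes the integral of $(ab'+a'b)/2-aa'$ over that phase. In terms of the variables on its two outer sides, this is
$$W=\tfrac12(\bar a+\bar a')(1-e^{-t})-\tfrac18(\bar b+\bar b')(1-e^{-4t})-\bar a\bar a'te^{-t}+\tfrac16(\bar a\bar b'+\bar a'\bar b)(e^{-t}-e^{-4t}).$$
Periodic switching with $t=3$ and $s=2$ has $\bar a=(1-e^{-2})/(1-e^{-5})$ and $\bar b=(1-e^{-8})/(1-e^{-20})$. This gives $W>0.478$ per period of length 5, which proves the lower bound.

For the upper bound take $\lambda=0.1$. Among finite on-off sequences with at most $n$ on phases, maximize the displacement minus $\lambda$ times the total length. A maximizer exists because $W$ is bounded, and Lemma 3 applies to it. In the box (23),
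$$W\le0.7503-(t+\tfrac23)e^{-t}-\tfrac12k(t)(a+a'),\qquad k(t)=1-(2t+\tfrac23)e^{-t}.$$
For either adjacent off phase, $a\ge0.941e^{-s}$. Minimizing over $s$ gives
$$k(t)a+0.1s\ge0.1\,[1+\ln(9.41\,k(t))].$$

For $t\in[2.75,3]$, the right side is at least $0.273$, and $(t+\frac23)e^{-t}+0.1t\ge0.482$. For $t\in[3,3.3]$, the corresponding bounds are $0.283$ and $0.476$. Both sums exceed $0.7503$. Thus
$$W<0.1\,[\,t+(s+s')/2\,],$$
where $s,s'$ are the adjacent off durations.

The maximum is therefore bounded independently of $n$. Finite on-off sequences are dense among controls on bounded intervals, so $v_3\le0.1$. ∎

### Uniqueness and nondegeneracy

Take a ground state of the cubic problem and put $\lambda=v_3$. By (6), every zero of $\sigma$ is critical. By Lemma 2 it is simple, so the control is an on-off sequence. No phase is infinite, since its rate $H_0$ or $H_1$ would tend to zero. Lemma 3 places all its durations in (23).

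We next bound the Hessian throughout that box. Vary finitely many durations, with $|\delta s|\le1$ and $|\delta t|\le1.2$. We claim that the first variations satisfy
$$\begin{aligned}&|\delta a|\le0.187,\quad|\delta q|\le0.12,\quad|\delta b|,|\delta r|\le0.004&&\text{on low sides},\\&|\delta a|\le0.083,\quad|\delta p|\le0.19,\quad|\delta b|,|\delta z|\le10^{-4}&&\text{on high sides}.\end{aligned}$$
This follows by induction over the phases, using (28). An off phase gives
$$|\delta a|\le0.172(1+0.083),\qquad|\delta q|\le0.172(0.5+0.19)+0.001 .$$
An on phase gives
$$|\delta a|\le0.064(1.1+0.187),$$
$$|\delta p|\le e^{-t}\big[1.2\,(0.314+0.916(t-1))+0.187t+0.12\big]+10^{-4}.$$
The remaining bounds follow from $e^{-4s}<0.0009$ and $e^{-4t}<1.7\times10^{-5}$.

Now differentiate (18). For an off phase,
$$-\mathcal H_{jj}=e^{-s}(X-4Ye^{-3s})\ge0.577e^{-s}.$$
The variations of all other durations change $G_j$ by at most
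$$e^{-s}(2\times0.19+0.083+0.001)=0.464e^{-s}.$$
For an on phase, $D_4\ge0$ and
$$-1.2\,\mathcal H_{jj}\ge1.2\,e^{-t}[D_1+D_2(t-2)]\ge e^{-t}[0.49+0.822(t-2)].$$
The other durations change $G_j$ by at most
$$e^{-t}\big[2(0.12)(0.916)+2(0.187)(0.314+0.916(t-1))+0.001\big]\le e^{-t}[0.681+0.343(t-2)].$$
With weights $c_j=1$ for off phases and $c_j=1.2$ for on phases, we obtain
$$\sum_{k\ne j}|\mathcal H_{jk}|\,c_k\le0.85\,|\mathcal H_{jj}|\,c_j,\qquad\mathcal H_{jj}\le-c<0.\tag{29}$$

Inequality (29) has two consequences. First, $2|y_jy_k|\le y_j^2c_k/c_j+y_k^2c_j/c_k$ shows that $\mathcal H$ is uniformly negative definite.

Second, the equations $G_j=0$ have at most one solution in the box. The difference $\delta$ of two solutions obeys $\bar{\mathcal H}\delta=0$, and the averaged Hessian also satisfies (29). Taking the supremum of $|\delta_j|/c_j$ gives $\delta=0$. A solution shifted by two phases is again a solution, so it is periodic, with one on phase and one off phase per period.

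*Proof of Theorem 2.* Ground states exist for each $\varepsilon$. By the uniform expansion, every limit of shifted ground states as $\varepsilon\to0$ is a ground state of the cubic problem. The functions $\sigma/\chi$ converge with their first derivatives, and the limiting zeros are simple.

So for small $\varepsilon$, every ground state is an on-off sequence with simple zeros of $\sigma$ and with durations in a slightly enlarged box (23). There $\mathcal H/\chi$ still satisfies (29), with $0.9$ in place of $0.85$. The preceding argument gives uniqueness, periodicity and negative definiteness. The limits follow from Lemmas 3 and 4 and uniqueness in the cubic problem. ∎

## Results and conclusions

For the two-harmonic ratchet (15) at small amplitude, Theorems 1 and 2 give three results with no further hypothesis.

- Periodic switching has the largest current of all open-loop modulations, including aperiodic ones and those with intermediate amplitudes.
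- The largest closed-loop current is $v+\Gamma/N+o(1/N)$, with $\Gamma$ given by (7).
- Predictive control attains that value and strictly exceeds $v$ for every $N$.

The same conclusions hold for every regular potential. The threshold protocol was designed to match the optimal current at $N=\infty$ [4]. Predictive control also matches the next term. No protocol, including those of [4–8], can exceed its current by more than $o(1/N)$.

The order $1/N$ has a simple origin. Fluctuations of size $N^{-1/2}$ shift the best switching times by $O(N^{-1/2})$. The periodic schedule is already stationary with respect to such shifts, so the gain is quadratic. Equation (7) combines the strength of the fluctuations with the inverse stiffness of the schedule, and (9) gives the corresponding correction to the switch.

Some questions remain open. We have not made the admissible range of $\varepsilon$ explicit. In particular, we have not proved regularity at the height $V_0=5kT$ simulated in [4], where Theorem 1 is conditional on the three open-loop conditions. The expansion (10) holds at fixed potential, and we do not claim exact optimality at finite $N$. We also have not determined what fraction of $\Gamma$ the threshold protocol attains.
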